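\documentclass[aps,amsmath,amsfonts,10pt]{revtex4}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Heisenberg-limited atomic squeezing in a resonantly modulated cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ two-level atoms resonantly coupled, with collective strength $G$, to a lossless cavity whose frequency is periodically modulated. We prove, within the rotating wave approximation, that a plain sinusoidal modulation with parametric gain $\lambda$, at any fixed ratio $0<\lambda/G<2$, takes ground-state atoms and the field vacuum to a spectroscopic squeezing $\zeta_R^2=O(1/N)$ in a time $\lambda^{-1}\ln N+O(1/G)$. A pulsed modulation extends this to larger gains, and the time is optimal within a factor of two. If the coupling can be switched and small atomic rotations are allowed, the smallest $\zeta_R^2$ of any $N$-atom state is reached asymptotically, for both even and odd $N$, in a time that is still logarithmic.
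\end{abstract}

\maketitle

\section{Introduction}

A cavity whose wall vibrates at twice the frequency of one of its modes turns vacuum fluctuations into photon pairs. This is the resonant form of the dynamical Casimir effect \cite{law,dodonov}. Aggarwal, Bhattacherjee, Banerjee and Mohan \cite{source} showed that atoms in such a cavity acquire the pair correlations and become spin squeezed \cite{kita,wine}. They treated $N=20$ atoms numerically and $N=2$ analytically. They did not determine how the squeezing scales with $N$, which decides its value for spectroscopy. The best possible behavior is the Heisenberg scaling $\zeta_R^2\propto1/N$, with the limit $2/(N+2)$ for even $N$ \cite{puri,pezze}.

Later cavity proposals that reach Heisenberg scaling work through slow effective interactions, either coherent \cite{borregaard,grosz} or dissipative \cite{qin}. The closest to our work is that of Groszkowski \textit{et al.} \cite{grosz}, who add a parametric drive to a far detuned cavity. After eliminating the field they obtain two-axis twisting, with $\zeta_R^2\approx4/N$, and an adiabatic protocol that approaches $2/N$ for even $N$. The elimination requires the squeezing rate to be much smaller than the collective coupling $G$. Resonant proposals use the full rate $G$ but squeeze far less. Barberena \textit{et al.} \cite{barberena} obtain $\zeta_R^2\sim N^{-1/2}$, limited by the curvature of the Bloch sphere, and Liang, Liu and Wang \cite{liang} obtain $\zeta_R^2\sim N^{-1/3}$.

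In this paper we show that the resonant rate and Heisenberg scaling are compatible, and that the protocol of Ref. \cite{source} has both. We neither eliminate the field nor assume that the spin is bosonic. We then show that, with some additional control, the optimal prefactor can also be reached in logarithmic time with a drive of order $G$.

Several ingredients are known. The classical Tavis--Cummings dynamics contains a pendulum \cite{bonifacio,liang}. A large-$N$ description by a limiting probability density has been used for two-axis twisting \cite{duha}. Our control sequence uses the amplification of a coupling by squeezing \cite{arenz}, twisting by spin-dependent displacements \cite{sm}, and the cat-state property of twisting \cite{cat}. It also adapts the generation of phases \cite{duca} and of diffeomorphisms \cite{beauchard} from bilinear control theory. The main new step is an approximation of the atom--field state that stays accurate enough, for a time of order $\ln N$, to control a spin variance of order one.

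Section II introduces the model. Section III states and discusses the results, and Section IV concludes. The two longer proofs are in the appendices.

\section{Model Hamiltonian}

The system of Ref. \cite{source} is described by ($\hbar=1$)
\begin{equation}
H_{\rm lab}=\omega_aJ_z+\omega_c(t)a^\dagger a+g_0(aJ_++a^\dagger J_-)+\frac{i\dot\omega_c}{4\omega_c}(a^{\dagger2}-a^2),
\end{equation}
where $\vec J$ is a collective spin of length $J=N/2$ and $\omega_c=\omega_0(1+\epsilon\sin\Omega t)$. We take $\omega_a=\omega_0$ and $\Omega=2\omega_0$, and allow the small amplitude $\epsilon$ to have an envelope. The rotating wave approximation used in Appendix B of Ref. \cite{source} gives
\begin{equation}\label{H}
H=g_0(aJ_++a^\dagger J_-)+\frac{i\lambda(t)}{2}(a^{\dagger2}-a^2),\qquad \lambda=\frac{\epsilon\omega_0}{2}.
\end{equation}
We work with Eq. (\ref{H}) from now on. The initial state is $\Psi(0)=|0\rangle\otimes|J,-J\rangle$. The squeezing parameters are \cite{kita,wine}
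\begin{equation}
\zeta_S^2=\frac{4\min\Delta J_\perp^2}{N},\qquad
\zeta_R^2=\frac{N\min\Delta J_\perp^2}{|\langle\vec J\rangle|^2},
\end{equation}
with the minimum taken over directions perpendicular to the mean spin.

Put $R=(N+1)/2$ and $G=g_0\sqrt{N+1}$. Write $a=(X+iP)/\sqrt2$ and rescale the quadratures as $x=X/\sqrt R$ and $p=\sqrt R\,P=-i\partial_x$. With $L=J_x$, $\mathsf S=J_y/R$ and $\mathsf C=-J_z/R$, Eq. (\ref{H}) becomes
\begin{equation}\label{Hx}
H=G(xL-p\,\mathsf S)+\frac{\lambda}{2}(xp+px).
\end{equation}
The operator $-J_z+iJ_y$ raises the eigenvalue $m$ of $J_x$, with matrix element $\sqrt{R^2-(m+1/2)^2}$. We represent the eigenvectors by $e^{im\theta}/\sqrt{2\pi}$. Wave functions then obey $\Psi(x,\theta+2\pi)=(-1)^N\Psi(x,\theta)$, and we have exactly
\begin{equation}\label{rep}
L=-i\partial_\theta,\qquad \mathsf C+i\mathsf S=e^{i\theta/2}f(L/R)e^{i\theta/2},\qquad f(r)=\sqrt{\max(1-r^2,0)}.
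\end{equation}
These formulas define the operators for all $m\in J+\mathbb Z$. They commute with the projector $\Pi$ onto the physical subspace $|m|\le J$.

Replacing $f$ by $1$ replaces $\mathsf S$ by $\sin\theta$. The Schr\"odinger equation is then of first order, and it transports the wave function along the trajectories of an anti-damped pendulum,
\begin{equation}\label{pend}
\dot x=\lambda x-G\sin\theta,\qquad \dot\theta=Gx.
\end{equation}
The spreading takes place along the great circle $J_x=0$, so the curvature of the sphere does not feed it into $J_x$. Once the wave function varies only on scales of order one in $\theta$, the variance of $J_x$ is of order one. Appendix A turns this picture into a proof.

\section{Results and Discussions}

We begin with a constant coupling and no control other than the mirror. Let $\Lambda(t)=\int_0^t\lambda\,dt'$, and define a matrix $M(t)$ of determinant one by
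\begin{equation}\label{M}
\dot M=\begin{pmatrix}\lambda/2&-G\\ G&-\lambda/2\end{pmatrix}M,\qquad M(0)=1.
\end{equation}
We call an envelope $\lambda(t)\ge0$ \emph{admissible} if it is periodic and piecewise constant, its mean $\bar\lambda$ is positive, and $M(t)$ is bounded. As $N$ varies, $\lambda/G$ is held fixed as a function of $Gt$.

\begin{theorem}
For every admissible envelope there are constants $c,C>0$ such that, for all $N$ and all $t\ge0$ with $e^{\Lambda(t)}\le cN$, both $\zeta=\zeta_S$ and $\zeta=\zeta_R$ satisfy
\begin{equation}\label{main}
\left|\frac{\zeta^2(t)}{Z(t)}-1\right|\le\frac{Ce^{\Lambda(t)}}{N},\qquad Z=e^{-\Lambda}\left(M_{11}^2+M_{12}^2\right).
\end{equation}
In particular, $\zeta_R^2=O(1/N)$ at the time $t_N=\bar\lambda^{-1}\ln N+O(1/G)$ at which $e^\Lambda=cN$.
\end{theorem}

The proof is in Appendix A. The sinusoidal modulation of Ref. \cite{source} has constant $\lambda$. It is admissible for $0<\lambda<2G$, that is, for $0<\epsilon\omega_0<4g_0\sqrt{N+1}$. With $\nu=\sqrt{G^2-\lambda^2/4}$ we then have
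\begin{equation}
Z(t)=e^{-\lambda t}\left[\left(\cos\nu t+\frac{\lambda}{2\nu}\sin\nu t\right)^2+\frac{G^2}{\nu^2}\sin^2\nu t\right].
\end{equation}
The function $Z$ is the result of the linearized equations. The content of the theorem is that the correction $e^\Lambda/N$ is a \emph{relative} error. An additive error of that size, such as the curvature term in Ref. \cite{barberena}, would stop the squeezing at $N^{-1/2}$.

A gain $\lambda_0$ of any size can be used if it is pulsed. Let $\lambda=\lambda_0$ for a time $\tau$ and $\lambda=0$ for a time $\tau'$, and repeat. The trace of $M(\tau+\tau')$ is a linear combination of $\cos G\tau'$ and $\sin G\tau'$, so it vanishes for some $\tau'\in[0,\pi/G)$. For that choice the Cayley--Hamilton theorem gives
\begin{equation}\label{pulse}
M(2\tau+2\tau')=-1,\qquad\text{while}\qquad \bar\lambda\ge\frac{\lambda_0\tau}{\tau+\pi/G}.
\end{equation}
This envelope is admissible, and $\bar\lambda$ is as close to $\lambda_0$ as desired. Thus, for any fixed $\lambda_0/G$ and $\delta>0$, Heisenberg scaling is reached within the time $(1+\delta)\lambda_0^{-1}\ln N$ for large $N$.

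We next ask how fast any protocol can be. Allow a time-dependent coupling, a detuning term $\Delta(t)a^\dagger a$, a gain of either sign, and collective rotations of the atoms.

\begin{theorem}
If $|\lambda(t)|\le\lambda_0$ and the absolute rotation angles sum to $\Theta$, then
\begin{equation}
\zeta_R^2(t)\ge\frac{e^{-2\lambda_0t}}{2(1+N\Theta)}.
\end{equation}
\end{theorem}

\noindent\textit{Proof.} Let $\mathcal N=\langle a^\dagger a+J_z\rangle+J+1/2$, so that $\mathcal N(0)=1/2$. Between rotations,
\[
\dot{\mathcal N}=\lambda\langle a^{\dagger2}+a^2\rangle\le\lambda_0\langle2a^\dagger a+1\rangle\le2\lambda_0\mathcal N .
\]
A rotation through $\alpha$ raises $\mathcal N$ by at most $J|\alpha|$. Hence $\mathcal N\le(1+N\Theta)e^{2\lambda_0t}/2$. Every spin variance is at most $J(J+1)-\langle J_z\rangle^2\le N\mathcal N$. The uncertainty relation for the two transverse components now gives $\zeta_R^2\ge1/(4\mathcal N)$. $\square$

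For $\Theta=O(1/N)$, Heisenberg scaling therefore needs $\lambda_0t\ge\frac12\ln N-O(1)$. To leading order, the times found above are within a factor of two of this bound.

Theorem 1 does not give a numerical prefactor of $1/N$. To discuss the best prefactor, let $\zeta_{\min}^2(N)$ be the infimum of $\zeta_R^2$ over all states of $N$ atoms. For a real, finitely supported unit sequence with $w_m=w_{-m}$, define
\begin{equation}
Q(w)=\frac{4\sum_mm^2w_m^2}{\left(\sum_mw_mw_{m+1}\right)^2}.
\end{equation}
Let $Q_*$ be its infimum, with $m$ integer for even $N$ and half-integer for odd $N$.

Given any state, choose axes with the mean spin along $-z$ and the squeezed direction along $x$, and let $q_m$ be the distribution of $J_x$. The raising operator has norm at most $R$, so $|\langle J_z\rangle|\le R\sum_m\sqrt{q_mq_{m+1}}$. By the Cauchy--Schwarz inequality this is at most $R\sum_mw_mw_{m+1}$, where $w_m=\sqrt{(q_m+q_{-m})/2}$. Consequently
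\begin{equation}\label{lower}
\zeta_{\min}^2(N)\ge\frac{Q_*N}{(N+1)^2}.
\end{equation}
For even $N$ we have
\[
\Big(\sum_mw_mw_{m+1}\Big)^2\le4\sum_{m\ge0}w_m^2\sum_{m\ge1}w_m^2\le2\sum_mm^2w_m^2 .
\]
The sequence $w\propto(\eta,1,\eta)$ saturates this as $\eta\to0$, so $Q_*=2$, the known value \cite{puri,pezze}. For odd $N$, $m^2\ge1/4$ gives $Q_*\ge1$, and $w\propto(1,6,6,1)$ gives $Q_*\le185/64<2.9$.

\begin{theorem}
Fix $\lambda_0/G>0$ and $\delta>0$. Suppose that the coupling can be switched between $g_0$ and $0$, that $|\lambda|,|\Delta|\le\lambda_0$, and that atomic rotations are available. For all sufficiently large $N$ there is a protocol, with a bounded number of rotations and $\Theta=O(1/N)$, that achieves
\begin{equation}
\zeta_R^2\le(1+\delta)\,\zeta_{\min}^2(N)\qquad\text{in a time}\qquad t\le(k+\delta)\frac{\ln N}{\lambda_0},
\end{equation}
where $k=3$ for even $N$ and $k=2$ for odd $N$. Moreover $N\zeta_{\min}^2\to Q_*$ for each parity.
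\end{theorem}

The proof is in Appendix B. The protocol is unitary and uses no measurement. Its rotations are so small that a drive or level shift of order $G/N$ produces them in a time of order $1/G$.

These results can be compared directly with Ref. \cite{grosz}, where the frequency $E_\beta$ of the driven cavity mode in the rotating frame must satisfy $E_\beta\gg G$. The twisting protocol of that work squeezes at a rate of order $G^2/E_\beta$. Theorem 1 gives the same scaling at a rate of order $G$, and Theorem 3 also lowers the prefactor from about $4$ to its minimum. The adiabatic protocol of that work uses a drive amplitude $E_\beta\sinh2r$ to prepare a state with $\zeta_R^2=e^{-2r}J/|\langle J_z\rangle|\ge e^{-2r}$. It therefore needs an amplitude at least of order $NE_\beta$, and its target state exists only for even $N$. Theorem 3 needs an amplitude of order $G$ and covers both parities, at the price of a switchable coupling.

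The results have limits. The constants depend on $\lambda/G$, so at fixed $g_0$ the modulation must grow as $\sqrt N$. Theorem 3 is asymptotic, and we have not estimated the number of control steps or the atom number at which it applies. We have also not bounded the counter-rotating terms or included dissipation. With a photon loss rate $\kappa$ and constant $\lambda$, the linearized equations give a floor $\zeta^2=\kappa/(2\lambda+\kappa)$, which suggests that Heisenberg scaling requires $\kappa\lesssim\lambda/N$. This last estimate is not part of the theorems.

\section{Conclusion}

A resonantly vibrating mirror squeezes a resonant atomic ensemble exponentially in time, all the way to Heisenberg scaling. The atom--field state spreads along a great circle of the Bloch sphere, so the curvature changes the squeezing only by a bounded factor. The preparation time is logarithmic in $N$ and within a factor of two of the shortest time allowed by the gain. With a switchable coupling, a cavity detuning and small atomic rotations, the same cavity reaches the optimal spectroscopic squeezing asymptotically. The exact minimal time, and the best prefactor without switching, remain open.

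\section{Appendix A}

We prove Theorem 1. In both appendices $G=1$, and $C$ denotes constants independent of $N$ and $t$. Define
\[
\sigma(t)=R^{-1/2}e^{\Lambda(t)/2},
\]
and consider the time interval on which $\sigma\le1$. Since $\Lambda(t)-\bar\lambda t$ is bounded,
\begin{equation}\label{ints}
\int_0^t\sigma^2dt'\le C\sigma(t)^2,\qquad\int_0^\infty e^{-\Lambda}dt\le C.
\end{equation}
The plan is to approximate $\Psi$ with a norm error $O(R^{-3/2})$. This remains small after multiplication by $\|J_x\|=J$.

\textit{Scaled variables.} Let $\mathcal S$ be the Schwartz space of functions of $z=(u,v)\in\mathbb R^2$. For such functions, $O(\cdot)$ refers to every Schwartz seminorm. For states it refers to the Hilbert norm. Define
\begin{equation}\label{wrap}
(W_\sigma\phi)(x,\theta)=\frac1\sigma\sum_{n\in\mathbb Z}(-1)^{Nn}\phi\left(\frac x\sigma,\frac{\theta+2\pi n}{\sigma}\right).
\end{equation}
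Its squared norm is the sum over $n$ of the signed overlaps of $\phi$ with its translates by $2\pi n/\sigma$ in $v$. Hence, on bounded subsets of $\mathcal S$,
\begin{equation}\label{norm}
\|W_\sigma\phi\|^2=\|\phi\|^2+O(\sigma^2).
\end{equation}
Under $W_\sigma$, the operators $p$ and $L$ act as $-i\sigma^{-1}\partial_u$ and $-i\sigma^{-1}\partial_v$.

Equation (\ref{rep}) gives $\mathsf S=\sin\frac\theta2\,f(L/R)\cos\frac\theta2+\cos\frac\theta2\,f(L/R)\sin\frac\theta2$. For all real $r$,
\begin{equation}\label{taylor}
|f(r)-1|\le r^2,\qquad|f(r)-1+r^2/2|\le r^4/2.
\end{equation}
Substituting in Eq. (\ref{Hx}), and using $(R\sigma)^{-2}=R^{-1}e^{-\Lambda}$, we find for $\phi$ bounded in $\mathcal S$
\begin{equation}\label{resid}
(\partial_t+iH)W_\sigma\phi=W_\sigma\left[(\partial_t+b\cdot\nabla)\phi+R^{-1}e^{-\Lambda}B\phi\right]+O(R^{-4}\sigma^{-5}).
\end{equation}
Here
\[
b=\left(\frac{\lambda u}2-\frac{\sin\sigma v}{\sigma},\;u-\frac{\lambda v}2\right),\qquad
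B=-\frac12\partial_u\left(\tilde s\,\partial_v^2\,\tilde c+\tilde c\,\partial_v^2\,\tilde s\right),
\]
with the multiplication operators $\tilde s=\sigma^{-1}\sin(\sigma v/2)$ and $\tilde c=\cos(\sigma v/2)$. The remainder in Eq. (\ref{resid}) is bounded by $CR^{-4}\sum_{j\le4}\|pL^jW_\sigma\phi\|$. The operator $B$ preserves boundedness in $\mathcal S$ uniformly for $\sigma\le1$, and $b$ has zero divergence.

\begin{lemma}
Forward evolution under $(\partial_t+b\cdot\nabla)\phi=0$ maps bounded subsets of $\mathcal S$ to bounded subsets, uniformly in $N$ and in the initial and final times. The solution $\phi_0$ with $\phi_0(0,z)=\gamma(z)=\pi^{-1/2}e^{-|z|^2/2}$ satisfies
\begin{equation}\label{gauss}
\phi_0(t,z)=\gamma\left(M(t)^{-1}z\right)+O(\sigma^2).
\end{equation}
\end{lemma}

\noindent\textit{Proof.} Both $M$ and $M^{-1}$ are bounded, so we may use the variable $y=M^{-1}z$. The characteristics obey
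\[
\dot y=F(t,y)=\left(v-\frac{\sin\sigma v}\sigma\right)M^{-1}\begin{pmatrix}1\\0\end{pmatrix},\qquad v=(My)_2 .
\]
With $\mu=\min(1,\sigma^2|y|^2)$, and for every multi-index $\alpha$,
\begin{equation}\label{F}
|F|\le C\mu|y|,\qquad|\nabla F|\le C\mu,\qquad|\partial^\alpha F|\le C_\alpha\sigma^2(1+|y|)^3.
\end{equation}

Start a trajectory at any time $s$, and put $\rho=2+|y(s)|$. Choose a small constant $c_0$. While $\sigma\rho\le c_0$ and $|y|\le2\rho$, Eq. (\ref{ints}) gives $\int\mu\,dt\le Cc_0^2$, and Gronwall's inequality gives $|y|\le\rho e^{Cc_0^2}<2\rho$. Thus $|y|\le 2\rho$ for as long as $\sigma\rho\le c_0$. The remaining times have $c_0/\rho<\sigma\le1$, and they occupy an interval of length at most $C\ln\rho$. Along the whole trajectory, therefore,
\[
\int\mu\,dt\le C\ln\rho .
\]
It follows that $|y(t)|$, and the propagator of the variational equation between any two times after $s$, are bounded by a fixed power of $\rho$.

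Each higher derivative of the flow solves the variational equation with a source. The source consists of higher derivatives of $F$ multiplied by lower derivatives of the flow. By Eqs. (\ref{ints}) and (\ref{F}) and induction, every derivative is polynomially bounded in $\rho$. The Jacobian determinant is one, so the derivatives of the inverse flow at $y(t)$ are also polynomially bounded in $\rho$. Since $\phi$ is constant along trajectories, the chain rule bounds each seminorm at time $t$ by finitely many seminorms at time $s$.

Finally, $\tilde\phi(t,y)=\phi_0(t,My)$ obeys $\partial_t\tilde\phi=-F\cdot\nabla\tilde\phi=O(\sigma^2)$. Integration using Eq. (\ref{ints}) gives Eq. (\ref{gauss}). $\square$

\textit{Initial state.} In the $J_x$ basis the atomic ground state has coefficients $2^{-J}\binom{N}{J+m}^{1/2}$. For $\ell=m/\sqrt R$ with $|\ell|\le R^{1/8}$, Stirling's series gives
\[
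2^{-J}\binom N{J+m}^{1/2}=(\pi R)^{-1/4}e^{-\ell^2/2}\left[1+\frac1R\left(\frac1{16}-\frac{\ell^4}{12}\right)+O\left(\frac{1+\ell^8}{R^2}\right)\right].
\]
Outside this range the binomial and Gaussian tails have norms smaller than any power of $1/R$. The $m$th Fourier coefficient of Eq. (\ref{wrap}) is the Fourier transform of $\phi$ in $v$, evaluated at $\sigma m$. Hence
\[
\Psi(0)=W_{\sigma(0)}\left[\gamma+R^{-1}\phi_1(0)\right]+O(R^{-2}),\qquad\phi_1(0)=\left(\tfrac1{16}-\tfrac1{12}\partial_v^4\right)\gamma .
\]

\textit{Approximate solution.} Continue $\phi_1$ in time by $(\partial_t+b\cdot\nabla)\phi_1=-e^{-\Lambda}B\phi_0$. Lemma 1, Duhamel's formula and Eq. (\ref{ints}) show that $\phi_1=O(1)$. Put
\[
\Psi_{\rm app}=W_\sigma(\phi_0+R^{-1}\phi_1).
\]
By Eq. (\ref{resid}),
\[
\|(\partial_t+iH)\Psi_{\rm app}\|\le C\left(R^{-2}e^{-\Lambda}+R^{-3/2}e^{-5\Lambda/2}\right).
\]
The physical evolution is unitary and $\Pi$ commutes with $H$, so integration gives $\|\Psi-\Pi\Psi_{\rm app}\|\le CR^{-3/2}$. For $j=0,1$ we also have
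\[
\|L^j(1-\Pi)\Psi_{\rm app}\|\le J^{j-3}\|L^3\Psi_{\rm app}\|\le CR^{j-3}\sigma^{-3}\le CR^{j-3/2}.
\]
Using $\|L\Pi\|=J$ and $\|LW_\sigma\phi_1\|\le C/\sigma\le CR^{1/2}$, we conclude that
\begin{equation}\label{err}
\|\Psi-\Psi_{\rm app}\|\le CR^{-3/2},\qquad\|\Psi-W_\sigma\phi_0\|\le CR^{-1},\qquad\|L(\Psi-W_\sigma\phi_0)\|\le CR^{-1/2}.
\end{equation}

\textit{Spin moments.} The function $\partial_v[\gamma(M^{-1}z)]$ has squared norm $(M_{11}^2+M_{12}^2)/2$, which is bounded above and away from zero. Since $R^{-1}\le\sigma^2$, Eqs. (\ref{norm}), (\ref{gauss}) and (\ref{err}) give
\begin{equation}\label{Jx}
\frac4N\langle J_x^2\rangle=Z\,[1+O(\sigma^2)].
\end{equation}
Equation (\ref{taylor}) gives $(\mathsf C-\cos\theta)W_\sigma\phi_0=O(R^{-2}\sigma^{-2})=O(R^{-1})$. Also $(1-\cos\theta)W_\sigma\phi_0=O(\sigma^2)$ and $\|\mathsf C\|\le1$. Therefore
\begin{equation}\label{Jz}
\langle J_z\rangle=-J\,[1+O(\sigma^2)].
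\end{equation}

It remains to minimize over directions. The parity of $a^\dagger a+J_z+J$ is conserved, so $\langle J_x\rangle=\langle J_y\rangle=0$. The operators $\mathsf S$, $iL$ and $iH$ preserve real functions of $(x,\theta)$, and $\Psi(0)$ is real. Thus $\Psi$ stays real and $\langle J_xJ_y+J_yJ_x\rangle=0$. The minimal transverse variance is then the smaller of $\langle J_x^2\rangle$ and $\langle J_y^2\rangle$.

For small $\sigma$, the uncertainty relation and Eqs. (\ref{Jx}) and (\ref{Jz}) give $4\langle J_y^2\rangle/N\ge Z^{-1}(1-C\sigma^2)$. The generator of $e^{\Lambda/2}M$ has symmetric part ${\rm diag}(\lambda,0)\ge0$, so $e^{-\Lambda/2}M^{-1}$ is a contraction. The squared length of its second column is $Z$, and hence $Z\le1\le Z^{-1}$. Both squeezing parameters therefore equal $Z[1+O(\sigma^2)]$. Since $\sigma^2=e^\Lambda/R$, this proves Eq. (\ref{main}) for small enough $c$. $\square$

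\section{Appendix B}

We prove Theorem 3. The protocol first runs the modulation until $\sigma$ is a small constant, and then applies a bounded number of further operations. Fix the parity of $N$. Let $\mathcal D$ be the space of smooth wave functions $\psi(x,\theta)$ whose derivatives all decrease rapidly in $x$, with its Schwartz topology. Put $\|\psi\|_1=\|\psi\|+\|L\psi\|$. Global phases are ignored.

\textit{Elementary operations.} The following operators are continuous on $\mathcal D$. Their parameters will not depend on $N$.
\begin{enumerate}
\item[(a)] $e^{-i\tau(xL-p\sin\theta)}$ with $\tau>0$. It is realized with the coupling on and $\lambda=\Delta=0$.
\item[(b)] The unitary dilations $x\to dx$ with $d\neq0$. They are realized by $\lambda=\pm\lambda_0$, together with a cavity phase shift of $\pi$ if $d<0$.
\item[(c)] $e^{i\alpha\cos\theta}$ and $e^{i\alpha\sin\theta}$. They are realized by the rotations $e^{i\alpha\mathsf C}$ and $e^{i\alpha\mathsf S}$, whose angle is $|\alpha|/R$.
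\item[(d)] $e^{isp^2}=e^{isRP^2}$. By the singular value decomposition of this shear, it is a squeezing by a factor at most $1+2|s|R$ between two cavity phase shifts.
\end{enumerate}
The coupling is off in (b)--(d), and phase shifts are made with $\Delta=\lambda_0$. Operations (a)--(c) take a time $O(1)$. Operation (d) takes at most $\lambda_0^{-1}\ln N+O(1)$.

The realizations of (b) and (d) are exact. By Eq. (\ref{taylor}) and Duhamel's formula, those of (a) and (c) have error $O(R^{-2})$ on bounded subsets of $\mathcal D$. Let $V$ be a fixed product of elementary operations and $V_N$ its physical realization. If $\sigma$ is bounded below, $\Psi_{\rm app}$ is bounded in $\mathcal D$, so Eq. (\ref{err}) gives $\|V_N\Psi-V\Psi_{\rm app}\|=O(R^{-3/2})$. Splitting with $\Pi$ as in Appendix A, we obtain
\begin{equation}\label{transfer}
\|V_N\Psi-VW_\sigma\phi_0\|_1=O(R^{-1/2}).
\end{equation}

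We say that an operator $U$ on $\mathcal D$ has \emph{cost} $j$ if, for each $\psi\in\mathcal D$, $U\psi$ is a limit in $\mathcal D$ of vectors $V\psi$ in which $V$ contains at most $j$ operations of type (d). Pointwise limits preserve the cost. Costs add under composition: one approximates the last factor first, and then uses the continuity of that approximation.

\textit{Phase factors have cost zero.} Conjugating (a) by (b) gives $e^{-i\tau(d\,xL-d^{-1}p\sin\theta)}$. This is transport along a vector field whose derivatives are bounded, so its action on $\mathcal D$ depends continuously on the two coefficients. Letting $\tau\to0$ with $\tau d$ or $\tau/d$ fixed shows that $e^{i\alpha xL}$ and $e^{i\beta p\sin\theta}$ have cost zero for all real $\alpha,\beta$.

Let $\mathcal V$ be the set of smooth real periodic functions $\Phi(\theta)$ such that $e^{is\Phi}$ has cost zero for all real $s$. It is a closed vector subspace of $C^\infty$, and it contains $1$, $\cos\theta$ and $\sin\theta$. Conjugation by the two operators just obtained turns $\Phi(\theta)$ into $\Phi(\theta+\alpha x+\alpha\beta\sin\theta)$. Letting $\alpha\to0$ with $\alpha\beta=\eta$ shows that $\Phi(\theta+\eta\sin\theta)\in\mathcal V$ whenever $\Phi\in\mathcal V$. Differentiation in $\eta$ gives $\sin\theta\,\Phi'\in\mathcal V$. Now
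\[
\sin\theta\,\partial_\theta e^{in\theta}=\frac n2\left(e^{i(n+1)\theta}-e^{i(n-1)\theta}\right).
\]
By induction $\mathcal V$ contains all real trigonometric polynomials, and hence all smooth real periodic functions.

\textit{Twisting has cost one.} As $\alpha\to\infty$,
\[
e^{i\alpha xL}e^{isp^2/\alpha^2}e^{-i\alpha xL}=e^{is(L-p/\alpha)^2}\longrightarrow e^{isL^2}
\]
pointwise on $\mathcal D$, as is seen in the representation where $p$ and $L$ are diagonal.

\textit{A change of angle has cost one.} For an increasing circle diffeomorphism $T$, define the unitary $U_T$ by $(U_T\psi)(x,T(\theta))=\psi(x,\theta)/\sqrt{T'(\theta)}$. Up to a rigid shift of $\theta$ we can write $T=\theta+\Phi_0'$ with $\Phi_0$ periodic. The maps $\theta+s\Phi_0'$ are diffeomorphisms for $0\le s\le1$. They are the characteristics of $\partial_s\Phi_s+(\Phi_s')^2/2=0$, which therefore has a smooth periodic solution on this interval. For $K>0$, the function $\psi_s=e^{-iK\Phi_s}e^{-isL^2/2K}e^{iK\Phi_0}\psi$ obeys
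\begin{equation}
\partial_s\psi_s+\Phi_s'\,\partial_\theta\psi_s+\tfrac12\Phi_s''\psi_s=\frac{i}{2K}\partial_\theta^2\psi_s .
\end{equation}
The operator on the right is anti-Hermitian and commutes with $\partial_\theta$. It drops out of the energy estimate for every Sobolev norm, so these estimates are uniform in $K$. By Duhamel's formula, $\psi_1$ differs by $O(1/K)$ from the solution with zero right-hand side, which is $U_T\psi$. The variable $x$ is only a parameter, so the convergence holds in $\mathcal D$.

Thus $U_T$ has cost one up to a rigid shift. Such shifts are rotations about $x$. They commute with twisting and map phase factors to phase factors. We may therefore move them to the end of the protocol and omit them, without changing $\zeta_R$.

\textit{First stage.} Use the pulsed envelope of Eq. (\ref{pulse}) with $\bar\lambda^{-1}\le(1+\delta/2)\lambda_0^{-1}$. Fix a small $\sigma_*>0$, and stop at the first even multiple of the period at which $\sigma\ge\sigma_*$. This takes a time $\bar\lambda^{-1}\ln N+O(1)$. At that moment $M=\pm1$, so
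\begin{equation}\label{set}
\sigma_*\le\sigma\le C\sigma_*,\qquad\phi_0=\gamma+O(\sigma^2),
\end{equation}
with constants independent of $\sigma_*$. Define the circle diffeomorphism $T_\sigma$ by $\tan(T_\sigma/2)=(2/\sigma)\tan(\theta/2)$, and put
\[
\chi_\sigma(x)=\frac{e^{-x^2/2\sigma^2}}{(\pi\sigma^2)^{1/4}},\qquad h(\theta)=\frac{e^{-\frac12\tan^2(\theta/2)}}{\pi^{1/4}\sqrt2\cos(\theta/2)}\quad(|\theta|<\pi).
\]
Both are unit vectors, and $h$ vanishes to all orders at $\pm\pi$. We claim that, uniformly under Eq. (\ref{set}),
\begin{equation}\label{mob}
\|U_{T_\sigma}W_\sigma\phi_0-\chi_\sigma\otimes h\|_1\to0\qquad(\sigma_*\to0).
\end{equation}

To see this, multiply $\phi_0$ by a smooth cutoff function of $\sigma v$ that is supported in $|\sigma v|<1$ and equals one near zero. The change is $O(\sigma^n)$ for every $n$. It is negligible because the bounds on $U_{T_\sigma}W_\sigma$ grow only as a power of $1/\sigma$. For the truncated function $\hat\phi$, only the term $n=0$ of Eq. (\ref{wrap}) contributes on $|\theta|<\pi$. In the variables $u$ and $y=\tan(T_\sigma/2)$, the transformed state is
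\[
\hat\phi(u,v(y))\sqrt{v'(y)},\qquad v(y)=\frac2\sigma\arctan\frac{\sigma y}2 .
\]
On its support $|v|$ and $|y|$ are comparable and all derivatives of $v$ are uniformly bounded. Moreover $v(y)\to y$ locally with all derivatives. Hence the state tends to $\gamma$ in $\mathcal S$. In these variables $\gamma$ represents $\chi_\sigma\otimes h$, and $iL$ acts as $[(1+y^2)\partial_y+y]/2$, which is continuous on $\mathcal S$. This proves Eq. (\ref{mob}).

\textit{Targets with a zero.} Let $\tilde w(\theta)$ be a smooth normalized atomic wave function that vanishes at some point. After a rigid shift, that point is $\pi$. We show that $e^{i\Phi}U_Th$ can be made arbitrarily close to $\tilde w$ in $\|\cdot\|_1$.

Since $\tilde w(\pm\pi)=0$, we can approximate it by a smooth function of compact support in $(-\pi,\pi)$. The range of that function has measure zero in $\mathbb C$, so adding a suitable small constant removes all its zeros. Multiply the sum by a fixed nonnegative cutoff, compactly supported in $(-\pi,\pi)$ and equal to one on the original support. The result has the form $\rho_0e^{i\Phi}$, where $\rho_0\ge0$ is smooth and compactly supported and $\Phi$ can be taken smooth and periodic.

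Next choose a smooth $\rho_1$, positive on $(-\pi,\pi)$ and equal to $h$ near $\pm\pi$, with $\|\rho_1\|_1$ small. This is possible because $h$ vanishes to all orders there. Let $\rho=d\rho_0+\rho_1$, with $d$ close to one chosen so that $\|\rho\|=1$. Define $T$ by
\[
\int_{-\pi}^{T(\theta)}\rho^2=\int_{-\pi}^\theta h^2 .
\]
This map is smooth, has positive derivative, and is the identity near $\pm\pi$. It is therefore a circle diffeomorphism with $U_Th=\rho$, and $e^{i\Phi}U_Th$ is the required approximation. The combined operation $e^{i\Phi}U_TU_{T_\sigma}=e^{i\Phi}U_{T\circ T_\sigma}$ has cost one.

\textit{The optimal target.} Choose a sequence $w_m$ with $Q(w)$ close to $Q_*$, and let $w(\theta)=\sum_mw_me^{im\theta}/\sqrt{2\pi}$. This function is even. For odd $N$ it is also antiperiodic, so $w(\pi)=0$, and we take $\tilde w=w$. For even $N$ we take
\[
\tilde w=e^{i\pi L^2/2}e^{i(\pi/4)\sin\theta}w .
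\]
On periodic functions, $e^{i\pi L^2/2}\psi(\theta)=\frac{1+i}2[\psi(\theta)-i\psi(\theta+\pi)]$. Together with $w(\pi/2)=w(3\pi/2)$, this gives $\tilde w(\pi/2)=0$. We recover $w$ from $\tilde w$ with one further twist and one phase factor, both bounded in $\|\cdot\|_1$. In either case the total cost is $k-1$.

\textit{Completion of the proof.} Fix $\eta>0$. Choose $T$ and $\Phi$ first, and then $\sigma_*$ small enough. By the preceding steps, every pair $(\sigma,\phi_0)$ obeying Eq. (\ref{set}) admits a product $V$, with at most $k-1$ operations of type (d), such that up to a rotation about $x$
\begin{equation}\label{final}
\|VW_\sigma\phi_0-\chi_\sigma\otimes w\|_1<\eta .
\end{equation}
These pairs form a compact set, because closed bounded subsets of $\mathcal S$ are compact. For fixed $V$, condition (\ref{final}) is open. Finitely many products $V$ therefore serve all large $N$. The number of rotations is bounded, $\Theta=O(1/N)$, and the total time is at most $(k+\delta/2)\lambda_0^{-1}\ln N+O(1)$.

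By Eqs. (\ref{taylor}), (\ref{transfer}) and (\ref{final}), for large $N$ the physical state has, in the rotated axes,
\[
\langle J_x^2\rangle=\sum_mm^2w_m^2+O(\eta),\qquad\langle J_x\rangle=O(\eta),\qquad-\frac{\langle J_z\rangle}R=\sum_mw_mw_{m+1}+O(\eta).
\]
The vector $\vec e_x-(\langle J_x\rangle/\langle J_z\rangle)\vec e_z$ is perpendicular to the mean spin and has length at least one. Its scalar product with $\vec J$ differs from $J_x$ by an operator of norm $O(\eta)$. Hence
\[
N\zeta_R^2\le Q(w)+O(\eta),
\]
with an implied constant that depends only on $w$. Since $Q(w)-Q_*$ and then $\eta$ can be made arbitrarily small, comparison with Eq. (\ref{lower}) proves Theorem 3. $\square$

\begin{thebibliography}{99}
\bibitem{law} C. K. Law, Phys. Rev. A \textbf{49}, 433 (1994).
\bibitem{dodonov} V. V. Dodonov, Phys. Scr. \textbf{82}, 038105 (2010).
\bibitem{source} N. Aggarwal, A. B. Bhattacherjee, A. Banerjee, and M. Mohan, arXiv:1308.3877.
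\bibitem{kita} M. Kitagawa and M. Ueda, Phys. Rev. A \textbf{47}, 5138 (1993).
\bibitem{wine} D. J. Wineland \textit{et al.}, Phys. Rev. A \textbf{46}, R6797 (1992); \textbf{50}, 67 (1994).
\bibitem{puri} G. S. Agarwal and R. R. Puri, Phys. Rev. A \textbf{49}, 4968 (1994).
\bibitem{pezze} L. Pezz\`e, A. Smerzi, M. K. Oberthaler, R. Schmied, and P. Treutlein, Rev. Mod. Phys. \textbf{90}, 035005 (2018).
\bibitem{borregaard} J. Borregaard \textit{et al.}, arXiv:1706.01650.
\bibitem{grosz} P. Groszkowski, H.-K. Lau, C. Leroux, L. C. G. Govia, and A. A. Clerk, Phys. Rev. Lett. \textbf{125}, 203601 (2020); arXiv:2003.03345.
\bibitem{qin} W. Qin, Y.-H. Chen, X. Wang, A. Miranowicz, and F. Nori, arXiv:1912.04039.
\bibitem{barberena} D. Barberena, S. R. Muleady, J. J. Bollinger, R. J. Lewis-Swan, and A. M. Rey, arXiv:2201.10622.
\bibitem{liang} A. Liang, Q. Liu, and G. Wang, arXiv:2609.02738.
\bibitem{bonifacio} R. Bonifacio and G. Preparata, Phys. Rev. A \textbf{2}, 336 (1970).
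\bibitem{duha} A. Duha, L. Cartwright, and T. Bilitewski, arXiv:2611.35113.
\bibitem{arenz} C. Arenz, D. I. Bondar, D. Burgarth, C. Cormick, and H. Rabitz, Quantum \textbf{4}, 271 (2020).
\bibitem{sm} A. S{\o}rensen and K. M{\o}lmer, Phys. Rev. A \textbf{62}, 022311 (2000).
\bibitem{cat} G. S. Agarwal, R. R. Puri, and R. P. Singh, Phys. Rev. A \textbf{56}, 2249 (1997).
\bibitem{duca} A. Duca and V. Nersesyan, arXiv:2101.12103.
\bibitem{beauchard} K. Beauchard and E. Pozzoli, arXiv:2410.02383.
\end{thebibliography}

\end{document}
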